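\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ol}{\mathcal{O}^\lambda}
\newcommand{\w}{\mathrm{w}}
\newcommand{\op}{\mathrm{Op}^c}
\newcommand{\vchar}{\mathrm{Char}}
\newcommand{\rh}{\mathit{R}\mathcal{H}\mathit{om}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dinv}[1]{\underline{#1}^{-1}}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{df}[teo]{Definition}

\title{\bf AN ELEMENTARY PROOF OF THE CAUCHY-KOWALEVSKAYA-KASHIWARA THEOREM WITH GROWTH CONDITIONS}
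\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Prelli's Cauchy-Kowalevskaya-Kashiwara theorem for the subanalytic sheaves of holomorphic functions with growth conditions. We write the solution of the classical Cauchy problem as an average of pull-backs by linear maps, and we let the same average act on Dolbeault complexes. No microlocalization is used.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In his thesis \cite{Ka70} Kashiwara extended the Cauchy-Kowalevskaya theorem to arbitrary systems, by a reduction to the case of one operator. Later Kashiwara and Schapira \cite{KS96,KS01} realized tempered and Whitney holomorphic functions as complexes of sheaves on the subanalytic site. In the concluding theorem of \cite{Pr07} (Theorem 8.2.2, also the subject of \cite{Pr10}) Prelli proved that Kashiwara's result holds for these complexes. Namely, if $f:X\to Y$ is a holomorphic map which is non characteristic for a coherent $\D_Y$-module $\M$, then
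\[
f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\ol_Y)\simeq\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\ol_X)
\]
for each of the growth conditions $\lambda=\varnothing,t,\w,\omega$.

Prelli's proof, the only one we know in this generality, is microlocal. It uses the Fourier-Sato transform, specialization and microlocalization of subanalytic sheaves, and the action of microdifferential operators on the functors of Andronikof \cite{An94} and Colin \cite{Co98}. These tools identify the microsupport of the solutions with $\vchar(\M)$, a result due to \cite{KS03} for $\lambda=t$. The theorem then follows from duality and from formulas for $f^!\ol_Y$. Related tempered Cauchy problems were solved in \cite{KMS00} and \cite{MF08} under further hypotheses on the system. The closest to our approach is that of Monteiro Fernandes \cite{MF08}. She follows Kashiwara's reduction and estimates the holomorphic solutions, when the growth condition bears only on variables in which the operator does not differentiate.

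In general $\ol_Y$ is not concentrated in degree zero. To follow Kashiwara one has therefore to solve the Cauchy problem for Dolbeault classes, whose representatives are only $\C^\infty$. We do this as follows. Let $X=\{\tau=0\}$ in coordinates $(\tau,x)$, and consider the linear maps
\[
\phi_z(\tau,x)=(0,x)+\tau z,\qquad z\in\CC^{n+1}.
\]
They are holomorphic and fix $X$ pointwise. So an average over $z$ of the pull-backs $\phi_z^*$, with weights holomorphic in $(\tau,x)$, acts on the Dolbeault complex along $X$ and respects all four growth conditions. We prove two facts.
\begin{itemize}
\item An identity between such averages which holds on holomorphic functions holds up to homotopy on the Dolbeault complex.
\item The solution operator of the classical Cauchy problem is such an average.
\end{itemize}
For instance, $(\partial_\tau-\partial_x)(\tau u)=g$ is solved by $u=\int_0^1\phi_{(s,1-s)}^*g\,ds$. The first fact comes from the Cauchy integral formula, and the second from one application of the classical Cauchy-Kowalevskaya theorem. Together they settle the case of one operator for all $\lambda$ at once. We neither use nor reprove the microlocal results of \cite{Pr07}.

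Several ideas are borrowed. The reduction to one operator is Kashiwara's. The second fact is a form of the control of the domain of dependence which goes back to Leray \cite{Le57}, and the rescaling in its proof is the usual chart of the normal deformation. Operators defined by Cauchy type kernels relative to a hyperplane were used on holomorphic functions by Bony and Schapira \cite{BS76}, and microlocal kernels act on Dolbeault resolutions in Guillermou \cite{Gu11}.

\medskip
The paper is arranged in the following way.

\medskip
{\bf Section 1} fixes the notations and states the classical results we need.

\medskip
{\bf Section 2} defines the averages and proves the first fact.

\medskip
{\bf Section 3} proves the second fact and treats the case of one operator.

\medskip
{\bf Section 4} deduces the theorem.

\medskip
When $f$ is a projection the theorem is a relative Poincar\'e lemma. This is known (it is deduced from \cite{KS96} in \cite{Pr07}), but we prove it directly in the {\bf Appendix} in order to be self-contained.

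\section{Review on growth conditions and $\D$-modules}

We refer to \cite{KS01,Pr08} for subanalytic sheaves and to \cite{Ka03} for $\D$-modules.

\subsection{Functions with growth conditions}

Let $M$ be a real analytic manifold. Sheaves on $M_{sa}$ may be defined on the family $\op(M_{sa})$ of relatively compact subanalytic open sets, with finite coverings. To be an isomorphism of such sheaves is a local property on $M$. Let $\rho:M\to M_{sa}$ be the natural morphism. The sheaf $\rho_!F$ is associated to $U\mapsto\Gamma(\overline U;F)$. The functor $\rho_!$ is exact and commutes with tensor products and inverse images. The inverse image by a map $f$ of the sheaf associated to a presheaf $F$ is associated to
\begin{equation}\label{inv}
U\mapsto\varinjlim_{W\supset f(U)}F(W).
\end{equation}

Let $d_U$ denote the distance to the complement of $U$. We consider four presheaves on $\op(M_{sa})$:
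\begin{itemize}
\item $F^\varnothing(U)=\C^\infty(U)$;
\item $F^t(U)$ consists of the $u\in\C^\infty(U)$ each of whose derivatives is $O(d_U^{-N})$ for some $N$, in local charts of $M$;
\item $F^\w(U)$ consists of the restrictions to $U$ of the elements of $\C^\infty(M)$;
\item $F^\omega(U)$ consists of the germs along $\overline U$ of $\C^\infty$-functions.
\end{itemize}
The associated sheaves $\C^{\infty,\lambda}_M$ are $\rho_*\C^\infty_M$, the sheaf of tempered functions, the sheaf of Whitney functions, and $\rho_!\C^\infty_M$. For $\lambda=\w$ this holds because the sheaf of \cite{KS01} has sections $F^\w(U)$ on each locally cohomologically trivial $U$, and such sets form a basis (see \S\,\ref{sub}).

We need the following form of \L ojasiewicz's inequality (see \S\,\ref{sub}). Let $U\in\op(\R^d_{sa})$ and let $g:U\to(0,+\infty)$ be continuous and bounded, with graph subanalytic in $\R^{d+1}$. Then
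\begin{equation}\label{loj}
g\geq c\,d_U^N\quad\text{for some }c,N>0.
\end{equation}
In particular the pull-back by an analytic map $f$ sends $F^\lambda(W)$ to $F^\lambda(U)$ when $f(U)\subset W$. For $\lambda=t$ one takes $g=d_W\circ f$ in local charts, and the other cases are clear.

On a complex manifold $X$, let $A^\lambda_X(U)$ be the complex of $(0,\bullet)$-forms with coefficients in $F^\lambda(U)$ and differential $\dbar$. Holomorphic differential operators defined near $\overline U$ act on it coefficientwise. The associated complex of $\rho_!\D_X$-modules is $\ol_X$. Thus $\OO^\varnothing_X\simeq R\rho_*\OO_X$ and $\OO^\omega_X\simeq\rho_!\OO_X$. One obtains the same object $\OO^t_X$ by using tempered distributions instead of tempered functions (\cite{KS96}, \S\,10, and \cite{KS01}, Chapter 7).

\subsection{Non characteristic inverse image}\label{dmod}

Let $f:X\to Y$ be holomorphic, and let $f_d$ and $f_\pi$ be the natural maps from $X\times_YT^*Y$ to $T^*X$ and $T^*Y$. For a coherent $\D_Y$-module $\M$ set $\dinv f\M=\D_{X\to Y}\otimes^L_{f^{-1}\D_Y}f^{-1}\M$. The map $f$ is non characteristic for $\M$ if $f_d$ kills no nonzero covector of $f_\pi^{-1}\vchar(\M)$. We use two algebraic facts (\cite{Ka03}, Chapters 2 and 4).
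\begin{itemize}
\item[(D1)] If $f$ is non characteristic for $\M$, then $\dinv f\M$ is a coherent module in degree zero, with characteristic variety contained in $f_df_\pi^{-1}\vchar(\M)$. Hence, if $f=g\circ h$, then $g$ is non characteristic for $\M$ near $h(X)$ and $h$ is non characteristic for $\dinv g\M$.
\item[(D2)] If a covector $\xi$ at $y$ is not in $\vchar(\M)$, then each element of $\M_y$ is killed by an operator whose principal symbol does not vanish at $\xi$.
\end{itemize}

In coordinates $y=(y_0,\dots,y_n)$, an operator whose principal symbol does not vanish at $dy_0$ is, up to an invertible factor, of the form
\begin{equation}\label{P}
P=\partial_0^m+\sum_{|\beta|\leq m,\ \beta_0<m}a_\beta(y)\partial^\beta .
\end{equation}
Here is the classical theorem with zero Cauchy data (\cite{Ho83}, \S\,9.4). The passage from a point to a compact set follows from uniqueness.

\begin{teo}[Cauchy-Kowalevskaya]\label{ck}
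Let $P$ be as in \eqref{P}, with coefficients holomorphic near a compact set $S\subset\{y_0=0\}$. Then $u\mapsto P(y_0^mu)$ is a bijection of the space of germs along $S$ of holomorphic functions on $\CC^{n+1}$.
\end{teo}

\section{Averages of linear maps}\label{sec2}

In this section we construct operators which act both on holomorphic functions and on Dolbeault complexes, and we compare the two actions.

\subsection{Kernels}

In Sections \ref{sec2} and \ref{sec3} we take $Y=\CC^{n+1}$, with coordinates $y=(y_0,\dots,y_n)=(\tau,x)$, and $X=\{\tau=0\}$. Let $i:X\to Y$ be the embedding and $p:Y\to X$ the projection. We fix $\lambda$, a closed polydisc $\Delta\subset X$ and $U\in\op(X_{sa})$ contained in $\Delta$, and we set
\[
A=\varinjlim_{W\supset U}A^\lambda_Y(W),\qquad A_X=A^\lambda_X(U),\qquad \HH=\Gamma(\Delta;\OO_Y),
\]
where $W\in\op(Y_{sa})$. Differential operators with coefficients in $\HH$ act on $A$.

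For $z=(z_0,\dots,z_n)\in\CC^{n+1}$ let $\phi_z(y)=(0,x)+\tau z$. Each $\phi_z$ fixes $X$ pointwise. We have $\phi_0=i\circ p$, and $\phi_e=\mathrm{id}$ for $e=(1,0,\dots,0)$. Let $D_R$ be the closed polydisc $\{\max_j|z_j|\leq R\}$.

\begin{df}
A kernel is a holomorphic map $y\mapsto K_y$ from an open polydisc of $Y$ containing $\Delta$ to the dual of the Banach space $\C^k(D_R)$, for some $k$ and $R$. For a $\C^\infty$-form $u$ of type $(0,q)$ we set
\begin{equation}\label{T}
(T_Ku)(y)=K_y\bigl(z\mapsto(\phi_z^*u)(y)\bigr),
\end{equation}
where $K_y$ is applied to each coefficient.
\end{df}

\begin{lem}\label{act}
Formula \eqref{T} defines an endomorphism of the complex $A$ and an endomorphism of $\HH$.
\end{lem}
\begin{proof}
Let $u\in A^\lambda_Y(W)$ with $W\supset U$. Choose an open polydisc $\Omega\supset\Delta$, relatively compact in the domain of $K$, and set
\[
W'=\{y\in\Omega;\ \phi_z(y)\in W\text{ for all }z\in D_R\}.
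\]
This set is open and subanalytic since $D_R$ is compact and subanalytic. It contains $U$ since $\phi_z$ fixes $X$. Let us check that $T_Ku\in A_Y^\lambda(W')$.

The form $T_Ku$ is $\C^\infty$ on $W'$, which settles $\lambda=\varnothing$. Each of its derivatives at $y$ is bounded by a constant times the supremum of finitely many derivatives of $u$ on $\{\phi_z(y);\ z\in D_R\}$. So the case $\lambda=t$ follows from \eqref{loj}, applied on $W'$ to $g(y)=\min_{z\in D_R}d_W(\phi_z(y))$. If $\lambda=\w$ or $\omega$, then $u$ comes from a $\C^\infty$-form on $Y$, and \eqref{T} applied to that form is $\C^\infty$ near $\overline\Omega$. Its restriction to $W'$ depends only on $u|_W$, and its germ along $\overline{W'}$ depends only on the germ of $u$ along $\overline W$.

The operator $T_K$ commutes with $\dbar$ because $\phi_z(y)$ and $K_y$ are holomorphic in $y$. Taking for $W$ a neighborhood of $\Delta$, we get the action on $\HH$.
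\end{proof}

This is the only place in Sections \ref{sec2} and \ref{sec3} where the values of $\lambda$ are distinguished. We denote by $\RR$ the set of the operators $T_K$, each regarded as acting on both $A$ and $\HH$. It is a vector space, since $k$ and $R$ may be increased. Dirac masses show that it contains $1=\phi_e^*$ and $\phi_0^*$.

\begin{lem}\label{stable}
The space $\RR$ is stable under left and right composition with the elements of $\HH$ and with the operators $\tau\partial_j$, $0\leq j\leq n$.
\end{lem}
\begin{proof}
The coefficients of the forms $\phi_z^*d\overline y_j$ depend only on $\overline z$. Hence the chain rule gives, for forms as for functions,
\begin{equation}\label{chain}
\partial_{z_j}\phi_z^*u=\tau\,\phi_z^*\partial_ju,
\end{equation}
and likewise, for $a\in\HH$,
\begin{align*}
\phi_z^*(au)&=(a\circ\phi_z)\,\phi_z^*u, &
\phi_z^*(\tau\partial_ju)&=z_0\partial_{z_j}\phi_z^*u,\\
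\tau\partial_0\phi_z^*u&=\textstyle\sum_lz_l\partial_{z_l}\phi_z^*u, &
\tau\partial_j\phi_z^*u&=\partial_{z_j}\phi_z^*u\quad(j\geq1).
\end{align*}
Note that $a(\phi_z(y))$ is holomorphic for $z$ near $D_R$ and $y$ close to $\Delta$. Thus each composition in the statement is obtained by differentiating $K_y$ in $y$, or by composing $K_y$ with differential operators in $z$ whose coefficients are holomorphic in $(y,z)$, and taking sums. These operations produce kernels.
\end{proof}

\subsection{From holomorphic functions to Dolbeault complexes}

\begin{teo}\label{transfer}
If $T\in\RR$ is zero on $\HH$, then $T$ is homotopic to zero on $A$.
\end{teo}
\begin{proof}
(i) Write $T=T_K$. For a polynomial $g$ the holomorphic function $T_Kg$ vanishes near $\Delta$, hence on the whole domain of $K$. If $\tau\neq0$, every holomorphic polynomial in $z$ has the form $g(\phi_z(y))$. So $K_y$ kills these polynomials when $\tau\neq0$, and for all $y$ by continuity. By Taylor expansion, $K_y$ kills every function holomorphic near $D_R$.

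(ii) Choose a $\C^\infty$-function $\chi$ on $\CC$, with compact support in $\{|\zeta|<R+1\}$ and equal to $1$ near $\{|\zeta|\leq R\}$. Let $G_j$ be the convolution with $1/(\pi z_j)$ in the variable $z_j$, and set
\[
S_jF=G_j\bigl(\chi(z_j)F\bigr),\qquad
\Pi_jF=G_j\bigl((\partial_{\overline\zeta}\chi)(z_j)F\bigr).
\]
These are bounded operators on $\C^k(D_{R+1})$. For $F$ of class $\C^\infty$, the Cauchy formula applied to $\chi(z_j)F$ gives $F=\Pi_jF+S_j\partial_{\overline z_j}F$ wherever $|z_j|\leq R$. Using it for $j=0,\dots,n$ in turn, we get on $D_R$
\[
F=\Pi_0\cdots\Pi_nF+\sum_{j=0}^n\Pi_0\cdots\Pi_{j-1}S_j\,\partial_{\overline z_j}F.
\]
The first term is holomorphic near $D_R$, so $K_y$ kills it by (i). Therefore the kernels $K^j_y=K_y\circ\Pi_0\cdots\Pi_{j-1}S_j$ satisfy
\begin{equation}\label{exact}
K_y(F)=\sum_jK^j_y(\partial_{\overline z_j}F).
\end{equation}

(iii) Let $\iota_j$ be the contraction with $\partial_{\overline y_j}$, so that $\dbar\iota_j+\iota_j\dbar=\partial_{\overline y_j}$. Since $\partial_{\overline z_j}\phi_z^*d\overline y_l=\delta_{jl}\,d\overline\tau$, we have Cartan's formula
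\begin{align*}
\partial_{\overline z_j}\phi_z^*u
&=\overline\tau\,\phi_z^*\partial_{\overline y_j}u+d\overline\tau\wedge\phi_z^*\iota_ju\\
&=\dbar(\overline\tau\,\phi_z^*\iota_ju)+\overline\tau\,\phi_z^*\iota_j\dbar u,
\end{align*}
where $\dbar$ acts in $y$. Inserting it in \eqref{exact} we obtain
\[
T_K=\dbar h+h\dbar,\qquad h=\overline\tau\sum_jT_{K^j}\,\iota_j .
\]
The operator $h$ acts on $A$ by Lemma \ref{act}.
\end{proof}

\section{The Cauchy problem for one operator}\label{sec3}

We now apply Theorem \ref{transfer} twice, to the division by $\tau$ and to the solution operator of Theorem \ref{ck}. We fix $q$ and $m$, and we set
\[
V=H^q(A),\qquad V_X=H^q(A_X),\qquad \gamma u=(i^*\partial_0^ju)_{0\leq j<m}.
\]

\subsection{Cauchy data}

\begin{prop}\label{div}
The sequence $0\to V\xrightarrow{\tau^m}V\xrightarrow{\ \gamma\ }V_X^m\to0$ is exact.
\end{prop}
\begin{proof}
Let $J=\int_0^1\phi_{se}^*\,ds\in\RR$ and $Q=J\partial_0$. The operator $Q\tau=J(1+\tau\partial_0)$ belongs to $\RR$ by Lemma \ref{stable}. So does $\tau Q$, which by \eqref{chain} has the kernel $F\mapsto\int_0^1(\partial_{z_0}F)(se)\,ds$. For $g\in\HH$ we have $Qg=(g-\phi_0^*g)/\tau$. By Theorem \ref{transfer} the identities
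\[
Q\tau=1,\qquad \tau Q=1-p^*i^*
\]
then hold on $V$. The first shows that $\tau$ is injective. The second, applied $m$ times, shows that each $u\in V$ can be written
\[
u=\tau^mu'+\sum_{j<m}\tau^jp^*v_j,\qquad u'\in V,\ v_j\in V_X.
\]
For any $u'$ and $v_j$, the map $\gamma$ sends the right-hand side to $(j!\,v_j)_{j<m}$. Hence $\gamma$ is surjective with kernel $\tau^mV$.
\end{proof}

\subsection{The solution operator}

Let $P$ be as in \eqref{P}, with $a_\beta\in\HH$, and set $L=P\circ\tau^m$. By Theorem \ref{ck}, $L$ is bijective on $\HH$.

\begin{lem}\label{kernel}
There exists $E\in\RR$ which equals $L^{-1}$ on $\HH$.
\end{lem}
\begin{proof}
(i) For $g\in\HH$ write
\[
g_y(z)=g(\phi_z(y))=\sum_\alpha g_\alpha(y)z^\alpha,\qquad
g_\alpha(y)=\tau^{|\alpha|}\,\partial^\alpha g(0,x)/\alpha!.
\]
The chain rule gives $(Lg)_y=L_yg_y$, where
\[
L_y=\Bigl(\partial_{z_0}^m+\sum_\beta\tau^{m-|\beta|}a_\beta(\phi_z(y))\,\partial_z^\beta\Bigr)\circ z_0^m .
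\]
The operator in parentheses has coefficients holomorphic in $(z,y)$, including at $\tau=0$, and it is of the form \eqref{P} with respect to $z_0$. Apply Theorem \ref{ck} in the variables $(z,y,\zeta)\in(\CC^{n+1})^3$, along $\{0\}\times\Delta\times\{0\}$, to solve
\[
L_yv=\prod_{j=0}^n(1-\zeta_jz_j)^{-1}=\sum_\alpha\zeta^\alpha z^\alpha .
\]
Write $v=\sum_\alpha v_\alpha(z,y)\zeta^\alpha$. By Cauchy's inequalities there are $C>0$ and $\varepsilon>0$ such that, on a fixed neighborhood of $D_\varepsilon\times\Delta$, the $v_\alpha$ are holomorphic and
\[
L_yv_\alpha=z^\alpha,\qquad|v_\alpha|\leq C\varepsilon^{-|\alpha|}.
\]

(ii) Let $g\in\HH$ and $u=L^{-1}g$. For $y$ close enough to $\Delta$, the function $u_y$ is holomorphic near $D_\varepsilon$ and $g_\alpha(y)=O((\varepsilon/2)^{|\alpha|})$. The series $\sum g_\alpha(y)v_\alpha(\cdot,y)$ then converges uniformly on $D_\varepsilon$, and $L_y$ sends it to $g_y=L_yu_y$. By the uniqueness in Theorem \ref{ck} its sum is $u_y$. We evaluate at $z=\varepsilon e$, where $u_y(\varepsilon e)=u(\varepsilon\tau,x)$, and we replace $\tau$ by $\tau/\varepsilon$. This gives
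\[
u(y)=\sum_\alpha c_\alpha(y)g_\alpha(y),\qquad
c_\alpha(\tau,x)=\varepsilon^{-|\alpha|}v_\alpha\bigl(\varepsilon e,(\tau/\varepsilon,x)\bigr).
\]
The $c_\alpha$ do not depend on $g$. They are holomorphic and bounded by $C\varepsilon^{-2|\alpha|}$ on a fixed neighborhood of $\Delta$.

Let $R=2\varepsilon^{-2}$, and let $K_y(F)$ be the mean value of $F(z)\sum_\alpha c_\alpha(y)z^{-\alpha}$ on the torus $|z_0|=\dots=|z_n|=R$. Then $K$ is a kernel and $T_Kg=\sum c_\alpha g_\alpha=u$ near $\Delta$. We take $E=T_K$.
\end{proof}

\begin{teo}\label{one}
The morphism $(P,\gamma):A\to A\oplus A_X^m$ is a quasi-isomorphism.
\end{teo}
\begin{proof}
For $\beta=(\beta_0,\beta')$ with $|\beta|\leq m$ we have
\[
\partial^\beta\circ\tau^m=\tau^{m-|\beta|}(\tau\partial_x)^{\beta'}\prod_{m-\beta_0<l\leq m}(\tau\partial_0+l).
\]
So $L$ lies in the ring generated by $\HH$ and the $\tau\partial_j$, and $LE-1$ and $EL-1$ belong to $\RR$ by Lemma \ref{stable}. They vanish on $\HH$ by Lemma \ref{kernel}, hence on $V$ by Theorem \ref{transfer}. Thus $P\tau^m$ is bijective on $V$. By Proposition \ref{div}, $\gamma$ is surjective and $P$ maps $\ker\gamma=\tau^mV$ bijectively onto $V$. Therefore $(P,\gamma):V\to V\oplus V_X^m$ is bijective for every $q$.
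\end{proof}

\section{Cauchy-Kowalevskaya-Kashiwara theorem}

It remains to pass from one operator to a system, which we do as in \cite{Ka70}. Now $f:X\to Y$ is an arbitrary holomorphic map and $\lambda\in\{\varnothing,t,\w,\omega\}$.

\subsection{The restriction morphism}

By the chain rule, the formula $(a\otimes Q)\otimes u\mapsto a\,f^*(Qu)$ on Dolbeault complexes defines a $\rho_!\D_X$-linear morphism
\[
\rho_!\D_{X\to Y}\otimes^L_{f^{-1}\rho_!\D_Y}f^{-1}\ol_Y\to\ol_X .
\]
Applying $f^{-1}$, tensoring with $\rho_!\D_{X\to Y}$ and composing with this morphism, we get as in the classical case
\[
\theta_f(\M):f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\ol_Y)\to\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\ol_X).
\]
This is a morphism of triangulated functors in $\M$. It is compatible with the composition of maps, because the pull-back of forms is.

\begin{prop}\label{basic}
The morphism $\theta_f(\M)$ is an isomorphism in the following cases:
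\begin{itemize}
\item[(i)] $Y$ is open in $\CC^{n+1}$, $f$ is the embedding of $\{y_0=0\}$, and $\M=\D_Y/\D_YP$ with $P$ as in \eqref{P};
\item[(ii)] $f$ is the projection $Y\times\CC\to Y$ and $\M=\D_Y$.
\end{itemize}
\end{prop}
\begin{proof}
(i) The source of $\theta_f(\M)$ is the simple complex associated to $f^{-1}\ol_Y\xrightarrow{P}f^{-1}\ol_Y$. Division by $P$ shows that $\dinv f\M$ is free over $\D_X$ on the classes of $1,\partial_0,\dots,\partial_0^{m-1}$. So the target is $(\ol_X)^m$, and $\theta_f(\M)$ is given by $\gamma$ on the first copy of $f^{-1}\ol_Y$. We must therefore show that
\[
(P,\gamma):f^{-1}\ol_Y\to f^{-1}\ol_Y\oplus(\ol_X)^m
\]
is a quasi-isomorphism. By \eqref{inv}, inside a closed polydisc $\Delta\subset X$ this morphism is obtained by sheafifying, with respect to $U$, the quasi-isomorphisms of Theorem \ref{one}. Since sheafification is exact, the result follows.

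(ii) We may assume that $Y$ has coordinates $y_j$. Let $\tau$ be the coordinate of $\CC$. We have $\dinv f\D_Y=\D_X/\D_X\partial_\tau$, so the target is the Koszul complex of $\C^{\infty,\lambda}_X$ for the operators $\partial_\tau$, $\partial_{\overline\tau}$ and $\partial_{\overline y_j}$. The first two may be replaced by $\partial_{\mathrm{Re}\,\tau}$ and $\partial_{\mathrm{Im}\,\tau}$. By Proposition \ref{poincare}, applied twice, the pull-back is a quasi-isomorphism from $f^{-1}\C^{\infty,\lambda}_Y$ to the Koszul complex of these two operators. The remaining operators give the Dolbeault complex $f^{-1}\ol_Y$.
\end{proof}

\subsection{The general case}

\begin{teo}\label{ckk}
Let $\M$ be a coherent $\D_Y$-module and let $f:X\to Y$ be non characteristic for $\M$. For $\lambda=\varnothing,t,\w,\omega$ the morphism $\theta_f(\M)$ is an isomorphism
\[
f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\ol_Y)\xrightarrow{\ \sim\ }\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\ol_X).
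\]
\end{teo}
\begin{proof}
(i) The statement is local on $X$. The factorization $X\to X\times Y\to Y$ through the graph writes $f$ locally as a composition of embeddings of hypersurfaces and of projections with fiber $\CC$. By (D1) we may assume that $f$ is of one of these two kinds.

(ii) Locally there is an exact sequence
\[
0\to\NN\to\LL\to\M\to0
\]
of coherent modules for which $f$ is non characteristic, such that $\theta_f(\LL)$ is an isomorphism. For a projection we take $\LL$ free of finite rank. For an embedding we apply (D2) to a finite set of generators of $\M$ and take $\LL=\bigoplus_j\D_Y/\D_YP_j$, with each $P_j$ as in \eqref{P}. In both cases $\vchar(\NN)\subset\vchar(\LL)$, and Proposition \ref{basic} applies to the summands of $\LL$.

(iii) We prove by induction on $k$ that $H^k\theta_f(\M)$ is an isomorphism for all coherent $\M$, defined on open subsets of $Y$, for which $f$ is non characteristic. For $k<0$ both sides vanish. Assume the result for $k-1$. The sequence of (ii) gives a morphism between two exact sequences with five terms, whose components are, in order,
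\[
H^{k-1}\theta_f(\LL),\quad H^{k-1}\theta_f(\NN),\quad H^k\theta_f(\M),\quad H^k\theta_f(\LL),\quad H^k\theta_f(\NN).
\]
The first, second and fourth are isomorphisms, so the third is a monomorphism. This holds for every $\M$, so the fifth is a monomorphism too. By the five lemma the third is an isomorphism.
\end{proof}

\appendix
\section{Appendix}

\subsection{Review on subanalytic sets and $\C^\infty$-functions}\label{sub}

We use the following published results.
\begin{itemize}
\item[(S1)] (\L ojasiewicz; \cite{BM88}, Theorem 6.4.) If $g,h$ are continuous subanalytic functions on a compact subanalytic set and $g^{-1}(0)\subset h^{-1}(0)$, then $|g|\geq c|h|^N$ for some $c,N>0$. One gets \eqref{loj} by applying this, on the closure of the graph of $g$, to the last coordinate and to $d_U$.

\item[(S2)] (\cite{KS01}, Chapter 7.) Each $V\in\op(M_{sa})$ is a finite union of subanalytic open sets $V'$ which are locally cohomologically trivial (l.c.t.), that is, $\rh(\CC_{V'},\CC_M)\simeq\CC_{\overline{V'}}$. In $\R^d$, such a set has connected intersection with all small enough balls centered at a given point of its closure.

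\item[(S3)] (Wilkie \cite{Wi05}.) Each element of $\op(\R^{d+1}_{sa})$ is a finite union of sets
\begin{equation}\label{cell}
U=\{(x,s);\ x\in V,\ a(x)<s<b(x)\},
\end{equation}
where $V\in\op(\R^d_{sa})$ and $a<b$ are bounded continuous functions on $V$ with graphs subanalytic in $\R^{d+1}$. By (S2) we may take $V$ l.c.t.

\item[(S4)] (\cite{Ho83}, Corollary 1.4.11.) For closed sets $Z_0,Z_1\subset\R^d$ there is a $\C^\infty$-function $\psi$ on the complement of $Z_0\cap Z_1$, equal to $0$ on $Z_0\setminus Z_1$ and to $1$ on $Z_1\setminus Z_0$, with $|\partial^\alpha\psi|\leq C_\alpha(\max_j\mathrm{dist}(\cdot,Z_j))^{-|\alpha|}$.

\item[(S5)] (Whitney; \cite{Ma66}, Chapter I.) Functions $v_\alpha$ on a compact subset of $\R^d$ are the derivatives of a $\C^\infty$-function on $\R^d$ if, for all $l$ and $|\alpha|\leq l$,
\begin{equation}\label{whitney}
v_\alpha(x)-\sum_{|\alpha+\beta|\leq l}v_{\alpha+\beta}(x')\frac{(x-x')^\beta}{\beta!}=O\bigl(|x-x'|^{l+1-|\alpha|}\bigr).
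\end{equation}
\end{itemize}

\subsection{Inverse image by a projection}

Part (ii) of the next proof is the usual argument for composite differentiable functions, which goes back to Glaeser \cite{Gl63}.

\begin{prop}\label{poincare}
Let $\pi:\R^{d+1}\to\R^d$ be the projection $(x,s)\mapsto x$. For $\lambda=\varnothing,t,\w,\omega$ the following sequence is exact:
\[
0\to\pi^{-1}\C^{\infty,\lambda}_{\R^d}\xrightarrow{\pi^*}\C^{\infty,\lambda}_{\R^{d+1}}\xrightarrow{\partial_s}\C^{\infty,\lambda}_{\R^{d+1}}\to0 .
\]
\end{prop}
\begin{proof}
For $\lambda=\omega$ we apply $\rho_!$ to the classical sequence. In the other cases, by \eqref{inv} and (S3), it suffices to prove that
\[
0\to F^\lambda(V)\xrightarrow{\pi^*} F^\lambda(U)\xrightarrow{\partial_s}F^\lambda(U)\to0
\]
is exact for $U$ as in \eqref{cell} with $V$ l.c.t. The injectivity of $\pi^*$ is clear.

(i) Let $\lambda=\varnothing$ or $t$. If $\partial_su=0$, then $u=\pi^*v$ with $v\in\C^\infty(V)$. We have $\partial^\alpha v(x)=(\partial_x^\alpha u)(x,\sigma(x))$ with $\sigma=(a+b)/2$. If $u$ is tempered then so is $v$, by \eqref{loj} applied to $x\mapsto d_U(x,\sigma(x))$.

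To prove surjectivity, set $a'=(2a+b)/3$ and $b'=(a+2b)/3$. Apply (S4) to the closures of $U\cap\{s\leq a'\}$ and $U\cap\{s\geq b'\}$. We get $\psi\in\C^\infty(U)$, equal to $0$ for $s\leq a'$ and to $1$ for $s\geq b'$, and tempered by \eqref{loj}. For $u\in\C^\infty(U)$ the function
\[
\widetilde u(x,s)=\int_{a(x)}^s(\psi u)(x,r)\,dr+\int_{b(x)}^s((1-\psi)u)(x,r)\,dr
\]
satisfies $\partial_s\widetilde u=u$. Each integrand vanishes near the corresponding endpoint $a$ or $b$, so $\widetilde u$ is $\C^\infty$ and may be differentiated in $x$ under the integral signs. Only the segment $\{x\}\times[\min(s,a'(x)),\max(s,b'(x))]$ contributes. By \eqref{loj} the minimum of $d_U$ on this segment is at least $c\,d_U(x,s)^N$. Hence $\widetilde u$ is tempered if $u$ is.

(ii) Let $\lambda=\w$. Surjectivity follows by integrating on $\R^{d+1}$. Let $u\in\C^\infty(\R^{d+1})$ satisfy $\partial_su=0$ on $U$, and set $Z=\overline U$. The fiber of $Z$ over $x\in\overline V$ is connected. Indeed, it is the decreasing intersection of the compact connected sets $\overline{U\cap\pi^{-1}(B)}$, where $B$ is a small ball centered at $x$. All derivatives of $\partial_su$ vanish on $Z$, so
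\[
v_\alpha(x)=\partial_x^\alpha u(x,s),\qquad(x,s)\in Z,
\]
is well defined on $\overline V$. By (S5) it remains to check \eqref{whitney}.

Let $x,x'\in\overline V$ and choose $\xi,\xi'\in Z$ above them. Apply (S1) on $Z\times Z$ to $|\pi(\xi)-\pi(\xi')|$ and to the distance to $Z\times_{\R^d}Z$. We find $\eta,\eta'\in Z$ with $\pi(\eta)=\pi(\eta')$ and
\[
|\xi-\eta|+|\xi'-\eta'|\leq C|x-x'|^{1/N},
\]
where $C$ and $N$ depend only on $Z$. The Taylor polynomials of order $k$ of $u$ at $\eta$ and at $\eta'$ are one and the same polynomial $T$. It does not involve $s$, and its coefficients are bounded independently of $x,x'$. Given $l$, take $k\geq l+N(l+1)$. For $|\alpha|\leq l$, Taylor's formula for $u$ shows that $v_\alpha-\partial^\alpha T$ is $O(|x-x'|^{l+1})$ at both $x$ and $x'$. Since the derivatives of $T$ satisfy \eqref{whitney} uniformly, so do the $v_\alpha$.
\end{proof}

\end{document}
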